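\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\def\Ad{\mathop{\rm Ad}\nolimits}
\def\ev{\mathop{\rm ev}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Tr{\mathop{\rm Tr}\nolimits}
\def\K{\mathbb K}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{Unsuspended $E$-theory is a special case of extension theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a separable $C^*$-algebra $W$ such that, for $C$ separable and unital and $B$ exact and stable, there is an embedding
\[
[[C,B]]\hookrightarrow \Ext_h(C\otimes W,B\otimes\K).
\]
On the left are the homotopy classes of asymptotic homomorphisms, with no suspension. On the right are the weak homotopy classes of extensions, modulo the semi-invertible ones. We also find a separable $C^*$-algebra $A$ for which homotopy of $*$-homomorphisms from $A$ to the Calkin algebra is a complete analytic equivalence relation.
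\end{abstract}

\section{Introduction}

Modulo the split ones, the extensions of a separable nuclear $C^*$-algebra are classified by a Kasparov group, \cite{BDF}, \cite{K}. Without nuclearity the $E$-theory of Connes and Higson, \cite{CH}, takes over, provided that one suspends. Manuilov and Thomsen, \cite{MT1}, \cite{MT2}, proved that
\[
E(A,B)=[SA,Q(B)\otimes\K]
\]
for $A$ separable and $B$ stable and $\sigma$-unital. Thus the extensions of $SA$ are classified up to homotopy by a group with all the usual exact sequences.

The suspension cannot simply be erased. There are non-invertible extensions, \cite{An}, \cite{W}, \cite{Ki}, and some of them are not even invertible up to homotopy, \cite{MT3}. These examples leave open the possibility that a refinement of $E$-theory, perhaps with values in semigroups, classifies all extensions. We prove two theorems which limit this possibility sharply.

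The first says that extension theory contains unstable homotopy theory. For a fixed algebra $W$, every separable unital $C$ and every exact stable $B$, we obtain an injective homomorphism
\begin{equation}\label{main}
[[C,B]]\longrightarrow \Ext_h(C\otimes W,B\otimes\K)
\end{equation}
(Theorem \ref{THM1}). The semigroup on the left is that of unsuspended $E$-theory, or strong shape theory, \cite{DL}, \cite{D}. In particular, to classify extensions one would have to compute the set $[Y,X]$ of homotopy classes of maps for all finite complexes $X$ and $Y$.

The second concerns the notion of homotopy used in $[A,Q(B)\otimes\K]$, and extensions by the compact operators. For one separable algebra $A$, \emph{every} analytic equivalence relation is Borel reducible to homotopy of extensions of $A$ by $\K$ (Theorem \ref{THM2}). So homotopy is not a Borel relation, and there is no complete Borel invariant with values in a Borel equivalence relation. This happens already among extensions that are all homotopic as asymptotic homomorphisms. Along the way we see that the semigroup of extensions modulo asymptotically split ones is not homotopy invariant.

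The map (\ref{main}) is a version of the folding construction of \cite{MT1}. What is new is the way back. The Connes--Higson construction recovers an asymptotic homomorphism from an extension by means of an approximate unit, and this costs a suspension. We use property (T) instead. We lift the extension, tensor the lift with the $n$-th member of a sequence of finite-dimensional representations, and pass to the almost invariant vectors. On these vectors $C$ acts almost multiplicatively, and exactness of $B$ makes the action independent of the lift. An endomorphism of the group connects the $n$-th action with the next one.

Several ingredients are borrowed. The algebra $W$ enlarges one of the kind introduced by Wassermann, \cite{W}. The closest earlier work is \cite{MT3}, where a Kazhdan projection is used as an obstruction to semi-invertibility and to invertibility up to homotopy; our Lemma \ref{semi} is a form of that argument. Here the range of the projection carries a representation, and we reconstruct a homomorphism from it. Property (T) has recently been put to related uses in \cite{O} and \cite{X}. The relations (\ref{self}) are those of Nekrashevych, \cite{N}, and Lemma \ref{space} is a variant of a theorem of Becker, \cite{Be}.

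The method has clear limits. The algebra $W$ is not nuclear, and nothing here bears on the nuclear case. We do not know whether $W$ can be chosen exact, nor whether Theorem \ref{THM2} has an analogue for weak homotopy.

\section{Notation and terminology}

Unadorned tensor products are maximal. We write $IB=C[0,1]\otimes B$, $Q(B)=M(B)/B$, and $q:M(B)\to Q(B)$ for the quotient map. Set $B_\infty=\ell^\infty(B)/c_0(B)$, and let $\sigma$ be the shift on $B_\infty$, $\sigma(x)_n=x_{n+1}$. Throughout, $C$ is a separable unital $C^*$-algebra. Homomorphisms need not preserve units.

Let $D$ be stable. An \emph{extension} of $A$ by $D$ is a $*$-homomorphism $\psi:A\to Q(D)$. Unitary equivalence refers to unitaries in $M(D)$. Sums are formed with isometries $a_1,a_2\in M(D)$ such that $a_1a_1^*+a_2a_2^*=1$. As in \cite{MT2}, $\psi$ is \emph{asymptotically split} if there is an asymptotic homomorphism $\pi_t:A\to M(D)$ with $q\circ\pi_t=\psi$ for all $t$. It is \emph{semi-invertible} if $\psi\oplus\psi'$ is asymptotically split for some $\psi'$.

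Two extensions are \emph{homotopic} if they are the endpoints of a $*$-homomorphism $A\to IQ(D)$, and \emph{weakly homotopic} if they are the endpoints of a $*$-homomorphism $A\to Q(ID)$. Homotopy implies weak homotopy, and so does unitary equivalence. We say that $\psi$ and $\psi'$ are \emph{stably} related, in any of these three senses, when $\psi\oplus\nu$ and $\psi'\oplus\nu'$ are so related for some semi-invertible $\nu$ and $\nu'$. The semigroup of stable weak homotopy classes is $\Ext_h(A,D)$. Extensions that are homotopic in $Q(D)\otimes\K$ are stably homotopic, with $\nu=\nu'=0$, because $Q(D)\otimes\K\subseteq Q(D\otimes\K)$.

A $*$-homomorphism $\varphi:C\to B_\infty$ is \emph{slow} if $\sigma\circ\varphi=\varphi$. Choose representing sequences $(\varphi_n(c))_n$ bounded by $\|c\|$ and interpolate linearly. This gives an asymptotic homomorphism $(\varphi_t)$, whose class we denote by $[\varphi]\in[[C,B]]$. Two slow homomorphisms $\varphi,\varphi'$ are \emph{equivalent} if there is a partial isometry $y=\sigma(y)\in B_\infty$ with $yy^*=\varphi(1)$ and $y^*\varphi(\cdot)y=\varphi'$.

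\begin{lem}\label{slow}
Every class in $[[C,B]]$ is of the form $[\varphi]$ with $\varphi$ slow. We have $[\varphi]=[\varphi']$ if and only if $\varphi$ and $\varphi'$ are the endpoints of a slow homomorphism $C\to(IB)_\infty$. When $B$ is stable, equivalent slow homomorphisms have the same class.
\end{lem}

\begin{proof}
Let $\theta$ be an asymptotic homomorphism on $C$. There is an increasing $1$-Lipschitz function $r$, tending to infinity, such that the oscillation of $t\mapsto\theta_{r(t)}(c)$ on $[n,n+1]$ tends to $0$ for every $c$. (Compose the function from Lemma 4.2 of \cite{MT1} with the square root.) Then $(\theta_{r(n)})_n$ is slow and represents the class of $\theta$.

If $\theta$ is a homotopy from $(\varphi_t)$ to $(\varphi'_t)$, this yields a slow homotopy from $(\varphi_{r(n)})_n$ to $(\varphi'_{r(n)})_n$. The formula $(\varphi_{(1-s)n+sr(n)})_n$, $s\in[0,1]$, gives a slow homotopy from $\varphi$ to $(\varphi_{r(n)})_n$, and likewise for $\varphi'$. Conversely, a slow homotopy interpolates to a homotopy.

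Finally, let $y$ implement an equivalence, and put $V_s=(\cos s\cdot\varphi(1),\ \sin s\cdot y)$ for $0\le s\le\pi/2$. Then $V_s^*\varphi(\cdot)V_s$ is a slow homotopy in $M_2(B)$ from $\mathrm{diag}(\varphi,0)$ to $\mathrm{diag}(0,\varphi')$. The two corner embeddings $B\to M_2(B)$ are homotopic, and they are homotopy equivalences when $B$ is stable.
\end{proof}

\section{The basic construction}

The group $\Gamma=\mathbb Z^3\rtimes SL_3(\mathbb Z)$ has property (T), \cite[Example 1.7.4]{BHV}. Fix a finitely supported symmetric probability measure whose support contains the identity and generates $\Gamma$, and let $\mu$ be its convolution square. There is then a $\lambda\in(0,1)$ such that every unitary representation $\pi$ satisfies
\begin{equation}\label{T}
\pi(\mu)\ge0,\qquad \|\pi(\mu^k)-p_\pi\|\le\lambda^k\quad(k\ge1).
\end{equation}
Here $\mu^k$ is the convolution power and $p_\pi$ is the projection onto the invariant vectors.

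For $n\ge1$ let $O_n$ be the set of characters of $\mathbb Z^3$ of order exactly $2^n$, and put $H_n=\ell^2(O_n)$. Define a representation $\rho_n$ on $H_n$ and an isometry $t_n:H_n\to H_{n+1}$ by
\[
(\rho_n(v,M)f)(\chi)=\chi(v)f(\chi\circ M),\qquad (t_nf)(\chi)=8^{-1/2}f(\chi^2).
\]
Since $SL_3(\mathbb Z)$ is transitive on $O_n$, the representation $\rho_n$ is irreducible. Its dimension is $d_n=7\cdot8^{n-1}$. Put $H=\bigoplus_nH_n$, $\K=\K(H)$, $\rho=\bigoplus_n\rho_n$ and $t=\bigoplus_nt_n$. Then $t\rho(g)=\rho(\alpha(g))t$, where $\alpha(v,M)=(2v,M)$.

The set $V=\{0,1\}^3\subseteq\mathbb Z^3$ represents the left cosets of $\alpha(\Gamma)$. Put $s_v=\rho(v)t$ for $v\in V$. For $g\in\Gamma$ and $v\in V$ write $gv=v'\alpha(g')$ with $v'\in V$ and $g'\in\Gamma$. For fixed $g$ the map $v\mapsto v'$ permutes $V$, and
\begin{equation}\label{self}
s_u^*s_v=\delta_{uv},\qquad \rho(g)s_v=s_{v'}\rho(g').
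\end{equation}
The first relation holds because $\sum_{\chi^2=\chi_0}\chi(v-u)=0$ when $v-u\notin2\mathbb Z^3$.

All these operators commute with the conjugation $f(\chi)\mapsto\overline{f(\bar\chi)}$. If $(f_i)$ is an orthonormal basis of $H_n$ fixed by the conjugation, then $(s_vf_i)_{v,i}$ is such a basis of $H_{n+1}$. Put $\xi_n=d_n^{-1/2}\sum_if_i\otimes f_i$. By Schur's lemma, $\xi_n$ spans the invariant vectors of $\rho_n\otimes\rho_n$, while $\rho_m\otimes\rho_n$ has none for $m\ne n$. Moreover,
\begin{equation}\label{xi}
8^{-1/2}\sum_{v\in V}(s_v\otimes s_v)\xi_n=\xi_{n+1}.
\end{equation}

Let $w_g=q(\rho(g))\in Q(\K)$. Let $W_0$ be the $C^*$-algebra generated by the $w_g$, and let $W\subseteq Q(\K)$ be generated by $W_0$ and $q(t)$. Note that $W_0\subseteq\prod_nB(H_n)/\bigoplus_nB(H_n)$.

\begin{lem}\label{norms}
\begin{enumerate}
\item[(a)] For every finite-dimensional unitary representation $\pi$ of $\Gamma$,
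\[
\Bigl\|\sum_g\mu^k(g)\,w_g\otimes\pi(g)\Bigr\|\le\lambda^k .
\]
\item[(b)] For any contractions $m_g$ in a $C^*$-algebra,
\[
\Bigl\|\sum_g\mu^k(g)\,m_g\otimes w_g\Bigr\|_{\min}\le\lambda^{k/2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
The norm in (a) is $\limsup_n\|(\rho_n\otimes\pi)(\mu^k)\|$, and $\rho_n\otimes\pi$ has no invariant vectors once $d_n>\dim\pi$. So (a) follows from (\ref{T}). In particular $W_0$ has no non-zero finite-dimensional representation, since its conjugate would violate (a).

For (b) we use the argument behind Haagerup's Cauchy--Schwarz inequality, \cite{Ha}. Represent the $m_g$ on $\mathcal H$, and $W_0$ faithfully and unitally on $\mathcal K$. Identify $\mathcal H\otimes\mathcal K$ with the Hilbert--Schmidt operators $\bar{\mathcal K}\to\mathcal H$. Then $m\otimes w_g$ acts by $\xi\mapsto m\xi\pi(g)^*$, where $\pi$ is the conjugate of $g\mapsto w_g$. As $\pi$ has no finite-dimensional subrepresentation, $\Ad\pi$ fixes no non-zero Hilbert--Schmidt operator.

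Let $\xi,\eta$ be unit vectors, and put $h=|\xi|$ and $h'=|\eta|$. By polar decomposition there is a contraction $m'_g$ with
\[
\langle m_g\xi\pi(g)^*,\eta\rangle=\Tr\bigl((h'^{1/2}m_g'h^{1/2})(h^{1/2}\pi(g)^*h'^{1/2})\bigr).
\]
The first factor has Hilbert--Schmidt norm at most $1$, by H\"older's inequality. The second has norm $\langle\Ad\pi(g)h,h'\rangle^{1/2}$. By concavity of the square root and (\ref{T}),
\[
\sum_g\mu^k(g)\,|\langle m_g\xi\pi(g)^*,\eta\rangle|\le\langle\Ad\pi(\mu^k)h,h'\rangle^{1/2}\le\lambda^{k/2}.\qedhere
\]
\end{proof}

From now on $B$ is an exact $C^*$-algebra and $D=B\otimes\K$.

\subsection*{From slow homomorphisms to extensions}
For a bounded sequence $b=(b_n)$ in $B$ put $\hat b=\bigoplus_nb_n\otimes1_{H_n}\in M(D)$. Then $q(\hat b)$ depends only on the class of $b$ in $B_\infty$, and $\hat b(1\otimes\K)\subseteq D$. The element $\hat b$ commutes with $1\otimes\rho(\Gamma)$. If $\|b_{n+1}-b_n\|\to0$, it also commutes with $1\otimes t$ modulo $D$. Hence a slow $\varphi:C\to B_\infty$ defines an extension
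\[
\iota\varphi:C\otimes W\to Q(D),\qquad \iota\varphi(c\otimes q(x))=q\bigl(\widehat{\varphi(c)}\,(1\otimes x)\bigr).
\]

\subsection*{From extensions to sequences}
Fix a unit vector in $H$, and let $e$ be the projection onto it. For each $n$ choose a unitary $H\otimes H_n\to H$ which takes $\xi_n\in H_n\otimes H_n\subseteq H\otimes H_n$ to that vector. These unitaries identify $M(D)\otimes B(H_n,H_m)$ with $M(D)$, and $D\otimes B(H_n,H_m)$ with $D$. For $m\in M(D)$, $g\in\Gamma$ and $v\in V$ we can therefore define elements of $M(D)_\infty$ by
\[
m\cdot g=(m\otimes\rho_n(g))_n,\qquad \tilde m=(m\otimes1_{H_n})_n,\qquad \tilde s_v=(1\otimes s_v|_{H_n})_n .
\]
Let $N$ be the closed span of the elements $m\cdot g$, and $J$ the closed span of those with $m\in D$. Then $N$ is a $C^*$-algebra and $J$ is an ideal in $N$. Let $J^\perp$ be the annihilator of $J$ in $N$. As $J\cap J^\perp=0$,
\begin{equation}\label{max}
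\|x\|=\max\{\|x+J\|,\|x+J^\perp\|\},\qquad x\in N.
\end{equation}

Let $\psi:C\otimes W\to Q(D)$ be an extension. The algebra $N/J$ contains commuting images of $Q(D)$ and $\Gamma$. So there is a $*$-homomorphism
\[
\Psi:C\otimes W_0\otimes C^*(\Gamma)\to N/J,\qquad \Psi(c\otimes w_g\otimes g)=m\cdot g+J,
\]
where $m$ is any lift of $\psi(c\otimes w_g)$. By (\ref{T}) the elements $\sum_g\mu^k(g)w_g\otimes g$ converge to a projection $p\in W_0\otimes C^*(\Gamma)$, and $(w_g\otimes g)p=p$ for all $g$.

\begin{lem}\label{R}
For $c\in C$ there is a unique element $R\psi(c)\in J^\perp$ whose image in $N/J$ is $\Psi(c\otimes p)$. The map $R\psi$ is a $*$-homomorphism $C\to D_\infty$. If $m_g$ are lifts of $\psi(c\otimes w_g)$ with $\|m_g\|\le\|c\|$, then
\begin{equation}\label{formula}
\Bigl\|R\psi(c)-\sum_g\mu^k(g)\,m_g\cdot g\Bigr\|\le\lambda^{k/2}\|c\|.
\end{equation}
\end{lem}

\begin{proof}
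Let $\widetilde W_0\subseteq\prod_nB(H_n)$ be the preimage of $W_0$. Then $D\otimes_{\min}\widetilde W_0$ is a subalgebra of $\prod_nD\otimes B(H_n)$. Since $D$ is exact, its quotient by $\bigoplus_nD\otimes B(H_n)$ is $D\otimes_{\min}W_0$. Hence $b\cdot g\mapsto b\otimes w_g$ is an isomorphism $J\cong D\otimes_{\min}W_0$, under which $m\cdot g$ acts as the multiplier $m\otimes w_g$.

Put $x_k=\sum_g\mu^k(g)m_g\cdot g$. The norm of $x_k+J^\perp$ is the norm of $x_k$ as a multiplier of $J$. It is at most $\lambda^{k/2}\|c\|$ by Lemma \ref{norms}(b). On the other hand $x_k+J$ is within $\lambda^k\|c\|$ of $\Psi(c\otimes p)$. By (\ref{max}), $x_k$ converges to an element $R\psi(c)\in J^\perp$ over $\Psi(c\otimes p)$, and (\ref{formula}) holds. Since $J^\perp\to N/J$ is injective, this element is unique and $R\psi$ is a $*$-homomorphism.

The $n$-th entry of $x_k$ has image
\[
(\psi\otimes\mathrm{id})\Bigl(c\otimes\sum_g\mu^k(g)w_g\otimes\rho_n(g)\Bigr)\in Q(D)\otimes B(H_n).
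\]
This has norm at most $\lambda^k\|c\|$ by Lemma \ref{norms}(a). So $x_k$ is within $\lambda^k\|c\|$ of $D_\infty$, and $R\psi(c)\in D_\infty$.
\end{proof}

Put $P_\psi=R\psi(1)$. If $m$ lifts $\psi(c\otimes w_g)$, then
\begin{equation}\label{inv}
(m\cdot g)P_\psi=R\psi(c),
\end{equation}
because both sides lie in $J^\perp$ and have the same image in $N/J$. Choose lifts $S_v\in M(D)$ of $\psi(1\otimes q(s_v))$ and define
\[
Z=8^{-1/2}\sum_{v\in V}\tilde s_v\tilde S_v,\qquad z_\psi=ZP_\psi\in D_\infty .
\]
Since $JP_\psi=0$, the element $z_\psi$ does not depend on the lifts.

\begin{lem}\label{z}
We have $z_\psi^*z_\psi=P_\psi$, and $\sigma(R\psi(c))z_\psi=z_\psi R\psi(c)$ for all $c\in C$.
\end{lem}

\begin{proof}
By (\ref{self}), $Z^*Z=\tilde m$ with $m=\frac18\sum_vS_v^*S_v$. This is a lift of $\psi(1)$, so the first claim follows from (\ref{inv}).

Let $m$ lift $\psi(c\otimes w_g)$. By (\ref{self}),
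\[
\sigma(m\cdot g)\,\tilde s_v\tilde S_v=\tilde s_{v'}\bigl((mS_v)\cdot g'\bigr).
\]
Also $mS_v-S_{v'}m'\in D$, where $m'$ lifts $\psi(c\otimes w_{g'})$. Using $JP_\psi=0$ and (\ref{inv}) we get
\[
\sigma(m\cdot g)ZP_\psi=8^{-1/2}\sum_v\tilde s_{v'}\tilde S_{v'}(m'\cdot g')P_\psi=ZR\psi(c)=z_\psi R\psi(c).
\]
Average over $g$ with respect to $\mu^k$, and let $k\to\infty$ in (\ref{formula}).
\end{proof}

\section{Preparations}

The spaces of $*$-homomorphisms below carry the topology of pointwise norm convergence.

\begin{lem}\label{formal}
\begin{enumerate}
\item[(a)] The map $\psi\mapsto R\psi$ is continuous.
\item[(b)] Let $a_i\in M(D)$ be finitely many isometries with orthogonal ranges, and $\psi=\sum_i\Ad q(a_i)\circ\psi_i$. Then
\[
R\psi=\sum_i\Ad\tilde a_i\circ R\psi_i,\qquad z_\psi=\sum_i\sigma(\tilde a_i)z_{\psi_i}\tilde a_i^*.
\]
\item[(c)] For extensions by $ID$, both $R$ and $z$ commute with the evaluations $ID\to D$.
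\item[(d)] For slow $\varphi:C\to B_\infty$ we have $R(\iota\varphi)=\varphi\otimes e$ and $z_{\iota\varphi}=\varphi(1)\otimes e$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $J^\perp\to N/J$ is isometric,
\[
\|R\psi(c)-R\psi'(c)\|\le2\lambda^k\|c\|+\sum_g\mu^k(g)\|\psi(c\otimes w_g)-\psi'(c\otimes w_g)\|
\]
for every $k$. This gives (a). Statements (b) and (c) follow from (\ref{formula}) and the definition of $z$, on using the obvious lifts. Note that $IB$ is exact.

For (d) take $m_g=\widehat{\varphi(c)}(1\otimes\rho(g))$. The $n$-th entry of $\sum_g\mu^k(g)m_g\cdot g$ is
\[
\bigoplus_l\varphi_l(c)\otimes(\rho_l\otimes\rho_n)(\mu^k).
\]
By (\ref{T}) this is within $\lambda^k\|c\|$ of $\varphi_n(c)$ tensored with the projection onto $\xi_n$. Hence $R(\iota\varphi)=\varphi\otimes e$. Next take $S_v=\widehat{\varphi(1)}(1\otimes s_v)$. By (\ref{xi}), $z_{\iota\varphi}=\sigma(\varphi(1))\varphi(1)\otimes e=\varphi(1)\otimes e$.
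\end{proof}

\begin{lem}\label{semi}
If $\psi$ is semi-invertible, then $R\psi=0$ and $z_\psi=0$.
\end{lem}

\begin{proof}
It suffices to show that $P_\psi=0$. By Lemma \ref{formal}(b) we may assume that $\psi=q\circ\pi_t$ for an asymptotic homomorphism $\pi_t:C\otimes W\to M(D)$. Put
\[
T_n(t)=\mathrm{Re}\sum_g\mu(g)\,\pi_t(1\otimes w_g)\otimes\rho_n(g).
\]
The operators $\pi_t(1\otimes w_g)\otimes\rho_n(g)$ are asymptotically multiplicative and $*$-preserving in $g$, uniformly in $n$. So they define a unitary representation of $\Gamma$ in a corner of $C_b([1,\infty),L)/C_0([1,\infty),L)$, where $L=\prod_nM(D)\otimes B(H_n)$.

Fix $\lambda<a<b<1$. By (\ref{T}) there is a $t_0$ such that the spectrum of $T_n(t)$ misses $[a,b]$ for all $t\ge t_0$ and all $n$. Let $f$ be continuous, equal to $0$ on $(-\infty,a]$ and to $1$ on $[b,\infty)$. For each $n$ we get a norm-continuous path of projections $f(T_n(t))$, $t\ge t_0$.

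For fixed $n$, Lemma \ref{norms}(a) gives $\limsup_t\|T_n(t)\|\le\lambda$. So the path vanishes for large $t$, and hence also at $t_0$. The sequence $T=(T_n(t_0))_n$ thus defines an element of $N$ with $f(T)=0$. But the image of $f(T)$ in $N/J$ is $\Psi(1\otimes p)$. Therefore $P_\psi=0$.
\end{proof}

By Lemma \ref{z}, $\sigma(P_\psi)-z_\psi z_\psi^*$ is a projection. We call $\psi$ \emph{balanced} if this projection is zero. A \emph{frame} for $\psi$ is a partial isometry $U\in D_\infty$ with $UU^*=P_\psi$ and $z_\psi U=\sigma(U)$.

\begin{lem}\label{frame}
A balanced extension $\psi$ has a frame $U$, and $U^*R\psi(\cdot)U$ is a slow homomorphism $C\to D_\infty$. Its equivalence class $\Theta(\psi)$ does not depend on $U$. Furthermore:
\begin{enumerate}
\item[(a)] Being balanced, and the class $\Theta(\psi)$, are invariant under stable unitary equivalence.
\item[(b)] For slow $\varphi$ the extension $\iota\varphi$ is balanced, and $\Theta(\iota\varphi)$ is the class of $\varphi\otimes e$.
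\item[(c)] If $\psi$ is balanced and stably weakly homotopic to $\psi'$, then $\psi'$ is balanced, and $\Theta(\psi)$ and $\Theta(\psi')$ have the same class in $[[C,D]]$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $P_\psi$ to projections $P_n\in D$. Since $\psi$ is balanced, we can lift $z_\psi$ to elements $u_n$ with $u_n^*u_n=P_n$ and $u_nu_n^*=P_{n+1}$ for all $n\ge n_0$. Then $U_n=u_{n-1}\cdots u_{n_0}$ defines a frame.

For any two frames $U,U'$, Lemma \ref{z} gives
\[
\sigma(U^*R\psi(c)U')=U^*z_\psi^*\sigma(R\psi(c))z_\psi U'=U^*R\psi(c)U'.
\]
With $U'=U$ this shows slowness. With $c=1$ it shows that $y=U^*U'$ is $\sigma$-invariant, so $y$ implements an equivalence.

Adding a semi-invertible extension, or conjugating by a unitary, replaces the pair $(R\psi,z_\psi)$ by $(\Ad\tilde a\circ R\psi,\ \sigma(\tilde a)z_\psi\tilde a^*)$ for an isometry $a$. This follows from Lemmas \ref{formal}(b) and \ref{semi}. Frames then correspond under $U\mapsto\tilde aU$, which proves (a). By Lemma \ref{formal}(d), $\varphi(1)\otimes e$ is a frame for $\iota\varphi$, which proves (b).

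For (c) we may assume, by (a), that $\psi$ and $\psi'$ are the endpoints of an extension $\chi$ by $ID$. Lift $\sigma(P_\chi)-z_\chi z_\chi^*$ to a sequence of projections in $ID$. By Lemma \ref{formal}(c) they vanish at $0$ for large $n$, and so they vanish identically. Thus $\chi$ and $\psi'$ are balanced. A frame for $\chi$ evaluates to frames for $\psi$ and $\psi'$, and hence produces a slow homotopy between representatives of $\Theta(\psi)$ and $\Theta(\psi')$. Now apply Lemma \ref{slow}.
\end{proof}

The last ingredient is topological. Part (a) below is essentially Becker's theorem, \cite{Be}. We give a construction that also yields (b).

\begin{lem}\label{space}
There is a compact metrizable space $X$ with the following property. For every analytic equivalence relation $\mathcal E$ on the Cantor set $\Sigma$ there is a continuous map $j:\Sigma\to X$ such that, for all $y,y'\in\Sigma$,
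\begin{enumerate}
\item[(a)] $j(y)$ and $j(y')$ are joined by a path if and only if $y\,\mathcal E\,y'$, and
\item[(b)] $\ev_{j(y)}$ and $\ev_{j(y')}$ are the endpoints of a unital completely positive asymptotic homomorphism $C(X)\to C[0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal U\subseteq\Sigma\times\Sigma^2$ be an analytic set whose sections $\mathcal U_c$ are all the analytic subsets of $\Sigma^2$, \cite[26.1]{Ke}. Put $Y=\Sigma\times\Sigma$ and
\[
\mathcal R=\{((c,y),(c,y')):(y,y')\in\mathcal U_c\}\subseteq Y^2 .
\]
This is the projection of a closed set $F\subseteq Y^2\times\mathbb N^{\mathbb N}$. Let $\bar{\mathbb N}=\{1,2,\dots,\infty\}$ and $\beta=(\infty,1,1,\dots)$. Let $F'$ be the union of $Y^2\times\{\beta\}$ and the closure of $F$ in $Y^2\times\bar{\mathbb N}^{\mathbb N}$. Then $F'$ is compact and totally disconnected, and it meets $Y^2\times\mathbb N^{\mathbb N}$ in $F$.

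For real $t\ge1$ let $G_t$ be the graph of the function on $[0,1]$ which equals $\sin(\pi/s)$ for $s\ge1/t$ and $ts\sin(\pi t)$ for $s\le1/t$. Let $G_\infty$ be the closure of the graph of $\sin(\pi/s)$, $0<s\le1$. For a sequence $\gamma=(\gamma_i)_{i\ge1}$ in $[1,\infty]$ put
\[
L_\gamma=\{(0,0)\}\cup\bigcup_{i\ge1}2^{-i}\bigl((1,0)+G_{\gamma_i}\bigr)\subseteq[0,1]\times[-1,1],
\]
and let $s$ denote the first coordinate. If all $\gamma_i$ are finite, then $L_\gamma$ is the graph of a continuous function, and joins $(0,0)$ to $(1,0)$. If $\gamma_i=\infty$, no path in $L_\gamma$ leads from $\{s\le2^{-i}\}$ to $\{s>2^{-i}\}$.

The set $\{(a,a',\gamma,x):(a,a',\gamma)\in F',\ x\in L_\gamma\}$ is compact. Attach it to $Y$ by identifying $(a,a',\gamma,(0,0))$ with $a$ and $(a,a',\gamma,(1,0))$ with $a'$. The result $X$ is compact and metrizable.

If $(a,a')\in\mathcal R$, then $a$ and $a'$ are joined by an arc in $X$. Conversely, consider a path in $X$ with both endpoints in $Y$. The function $h=\min(s,1-s)$ is continuous on $X$ and vanishes exactly on $Y$. The path spends its time outside $Y$ in disjoint open intervals. By uniform continuity, $h$ reaches $1/2$ on only finitely many of them. The map $\{h<1/2\}\to Y$ which selects the nearer end is continuous, and $Y$ is totally disconnected. So this map is constant on each of the closed intervals that remain when those finitely many are removed.

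On each of the finitely many open intervals the label $(a,a',\gamma)$ is constant. The path either returns to the end from which it started, or it crosses $L_\gamma$. In the second case $\gamma\in\mathbb N^{\mathbb N}$, so $(a,a')\in\mathcal R$. Hence the path components of $X$ induce on $Y$ the equivalence relation generated by $\mathcal R$. If $\mathcal E=\mathcal U_c$, then $j(y)=(c,y)$ satisfies (a).

For (b), let $\kappa:L_\beta\to X$ be the copy of $L_\beta$ attached to $j(y)$ and $j(y')$. Let $\Lambda:C(L_\beta)\to C([0,1]\times[-1,1])$ be a unital positive linear extension operator (Borsuk--Dugundji). The set $L_{(t,1,1,\dots)}$ is the graph of a function $k_t$ which depends continuously on $t$, and it lies within $1/t$ of $L_\beta$. So $\theta_t(f)(s)=\Lambda(f\circ\kappa)(s,k_t(s))$ has the required properties.
\end{proof}

\section{Proof of the main results}

\begin{thm}\label{THM1}
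Let $C$ be separable and unital, let $B$ be exact, and let $\varphi,\varphi':C\to B_\infty$ be slow.
\begin{enumerate}
\item[(a)] The extensions $\iota\varphi$ and $\iota\varphi'$ are stably unitarily equivalent if and only if $\varphi$ and $\varphi'$ are equivalent.
\item[(b)] If $B$ is stable, they are stably weakly homotopic if and only if $[\varphi]=[\varphi']$ in $[[C,B]]$.
\end{enumerate}
Thus, for $B$ exact and stable, $\iota$ induces an injective homomorphism
\[
[[C,B]]\to\Ext_h(C\otimes W,B\otimes\K).
\]
\end{thm}

\begin{proof}
(a) If the extensions are stably unitarily equivalent, then $\varphi\otimes e$ and $\varphi'\otimes e$ are equivalent by Lemma \ref{frame}(a) and (b). The implementing partial isometry lies in the corner $B_\infty\otimes e$, so $\varphi$ and $\varphi'$ are equivalent.

Conversely, let $y$ implement an equivalence. Since $\sigma(y)=y$, the partial isometry $q(\hat y)^*$ conjugates $\iota\varphi$ to $\iota\varphi'$. If $v$ is a contractive lift of it, then the unitary
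\[
\begin{pmatrix}v&(1-vv^*)^{1/2}\\-(1-v^*v)^{1/2}&v^*\end{pmatrix}
\]
conjugates $\iota\varphi\oplus0$ to $\iota\varphi'\oplus0$.

(b) If $[\varphi]=[\varphi']$, Lemma \ref{slow} provides a slow homotopy $\Phi:C\to(IB)_\infty$, and $\iota\Phi$ is a weak homotopy. Conversely, if the extensions are stably weakly homotopic, then $[\varphi\otimes e]=[\varphi'\otimes e]$ by Lemma \ref{frame}(b) and (c). As $B$ is stable, $b\mapsto b\otimes e$ is a homotopy equivalence, and $[\varphi]=[\varphi']$.

Finally, $\iota$ preserves sums formed with isometries $b_i\in M(B)$ and $b_i\otimes1\in M(D)$.
\end{proof}

\begin{cor}
Let $X$ be a finite complex and $Y$ a compact metrizable space. Then the set $[Y,X]$ of homotopy classes of maps embeds in $\Ext_h(C(X)\otimes W,C(Y)\otimes\K)$.
\end{cor}

\begin{proof}
Put $B=C(Y)\otimes\K$. By Theorem \ref{THM1} it suffices to show that $f\mapsto[f^*\otimes e]$ is injective from $[Y,X]$ to $[[C(X),B]]$. Let $\Phi:C(X)\to(IB)_\infty$ be a slow homotopy from $f^*\otimes e$ to $f'^*\otimes e$. The projection $\Phi(1)$ lifts to projections in $C([0,1]\times Y,\K)$ which have rank one for large $n$. The corners they define are copies of $C([0,1]\times Y)$.

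Embed $X$ in $\mathbb R^d$ and lift the images of the coordinate functions. We obtain maps $h_n:[0,1]\times Y\to\mathbb R^d$ such that $\mathrm{dist}(h_n,X)\to0$, $h_n(0,\cdot)\to f$ and $h_n(1,\cdot)\to f'$, all uniformly. Since $X$ is a neighbourhood retract, $f$ and $f'$ are homotopic.
\end{proof}

For example, the elements of $\pi_3(S^2)$ give infinitely many distinct classes of extensions, although the maps all have the same class in $E(C(S^2),C(S^3))$.

In the rest of the paper $B=\mathbb C$, so that extensions take values in the Calkin algebra $Q=Q(\K)$. To discuss Borel reductions we fix a countable dense $*$-subalgebra $\{a_i\}$ of $A$ over $\mathbb Q(\sqrt{-1})$. An extension $\psi$ is coded by a sequence of lifts $(m_i)\in B(H)^{\mathbb N}$ of the elements $\psi(a_i)$. The essential norm is Borel for the strong topology, so the codes form a standard Borel space. A homotopy is described by codes $(m_i^s)$, $s\in\mathbb Q\cap[0,1]$, such that each map $s\mapsto q(m_i^s)$ is uniformly continuous. This is a Borel condition, so homotopy is an analytic equivalence relation.

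\begin{cor}
For $A=C[0,1]\otimes W$ there is a family of mutually homotopic extensions $\psi_x:A\to Q$, $x\in[0,1]^{\mathbb N}$, such that $\psi_x$ and $\psi_y$ are stably unitarily equivalent if and only if $x_k-y_k\to0$. Hence the semigroup of extensions modulo asymptotically split extensions is not homotopy invariant, and its equality relation is not classifiable by countable structures.
\end{cor}

\begin{proof}
Let $\bar x_{k^2}=x_k$, and let $\bar x$ be linear in between. Then $\varphi_x(f)=(f(\bar x_n))_n$ is slow, and we put $\psi_x=\iota\varphi_x$. The path $s\mapsto\psi_{sx}$ is a homotopy. Slow homomorphisms into $\mathbb C_\infty$ are equivalent only if they are equal, so Theorem \ref{THM1}(a) gives the criterion.

The constant sequences $0$ and $1$ give the pull-backs of the inclusion $W\subseteq Q$ along the homotopic maps $\ev_0,\ev_1:A\to W$. So homotopy invariance fails. The relation $\mathbb R^{\mathbb N}/c_0$ is not classifiable by countable structures, \cite{Hj}. It reduces to $[0,1]^{\mathbb N}/c_0$ by $x\mapsto(\min(1,\max(0,x_k-l)))_{k\in\mathbb N,\,l\in\mathbb Z}$, and the map $x\mapsto\psi_x$ is Borel.
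\end{proof}

Now let $X$ be any non-empty compact metrizable space, and $A=C(X)\otimes W$. Let $\nu_0:A\to Q$ be the split extension given by a faithful unital representation of infinite multiplicity. For $x\in X$ put
\[
\tau_x=\iota(\ev_x)\oplus\nu_0 .
\]
These are unital injective $*$-homomorphisms, and they depend continuously on $x$.

\begin{lem}\label{retract}
There are a closed and open set $\Omega\subseteq\Hom(A,Q)$ and a continuous map $r:\Omega\to X$ such that $\tau_x\oplus\nu\in\Omega$ and $r(\tau_x\oplus\nu)=x$ for every $x\in X$ and every semi-invertible $\nu$. The same holds for $\tau_x$ itself, so $X$ is a retract of $\Omega$.
\end{lem}

\begin{proof}
Let $\Omega$ consist of those $\psi$ for which $P_\psi\in\K_\infty$ lifts to a sequence $(e_n)$ of rank-one projections. Projections in $\K_\infty$ at distance less than $1$ have lifts whose ranks are eventually equal. So $\Omega$ is closed and open by Lemma \ref{formal}(a).

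For $\psi\in\Omega$ and $f\in C(X)$ we have $R\psi(f)=(f_ne_n)_n$ with $f_n\in\mathbb C$. Fix a free ultrafilter $\omega$. Then $f\mapsto\lim_\omega f_n$ is evaluation at a point $r(\psi)\in X$. For $\psi,\psi'\in\Omega$,
\[
|f(r(\psi))-f(r(\psi'))|\le\|R\psi(f)-R\psi'(f)\|+\|f\|\,\|P_\psi-P_{\psi'}\|,
\]
so $r$ is continuous. The remaining assertions follow from Lemma \ref{formal}(b), (d) and Lemma \ref{semi}.
\end{proof}

\begin{thm}\label{THM2}
There is a separable unital $C^*$-algebra $A$ with the following property. For every analytic equivalence relation $\mathcal E$ on the Cantor set $\Sigma$ there is a continuous family $(\psi_y)_{y\in\Sigma}$ of unital injective extensions $A\to Q$ for which these conditions are equivalent:
\begin{enumerate}
\item[(a)] $y\,\mathcal E\,y'$;
\item[(b)] $\psi_y$ and $\psi_{y'}$ are homotopic;
\item[(c)] $\psi_y$ and $\psi_{y'}$ are homotopic in $Q\otimes\K$;
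\item[(d)] $\psi_y$ and $\psi_{y'}$ are stably homotopic.
\end{enumerate}
Moreover, all the $\psi_y$ are weakly homotopic, and they all have the same class in $[[A,Q]]$, hence in $E(A,Q)$.

In particular, homotopy of extensions of $A$ by $\K$ is a complete analytic equivalence relation.
\end{thm}

\begin{proof}
Take $X$ and $j$ from Lemma \ref{space}, and put $A=C(X)\otimes W$ and $\psi_y=\tau_{j(y)}$. A path $x_s$ in $X$ gives a homotopy $\tau_{x_s}$, so (a) implies (b). Clearly (b) implies (c), and (c) implies (d).

Assume (d). The homotopy starts in the closed and open set $\Omega$ of Lemma \ref{retract}, so it stays there. Its image under $r$ is a path from $j(y)$ to $j(y')$, and (a) follows.

For arbitrary $y,y'$ let $\theta_t$ be the asymptotic homomorphism from Lemma \ref{space}(b). Then $\theta_t\otimes\mathrm{id}_W:A\to IW\subseteq IQ$ is a homotopy of asymptotic homomorphisms from $\iota(\ev_{j(y)})$ to $\iota(\ev_{j(y')})$. A slow reparametrization $\Phi$ of $\theta$, as in Lemma \ref{slow}, gives a weak homotopy $\iota\Phi$ between the same extensions. Add $\nu_0$ to both homotopies.

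Finally, $\psi_y$ has a code which depends continuously on $y$. Every standard Borel space is isomorphic to a Borel subset of $\Sigma$, and an analytic equivalence relation on such a subset extends to $\Sigma$ by equality. So every analytic equivalence relation is Borel reducible to homotopy of extensions of $A$.
\end{proof}

\begin{cor}
For the algebra $A$ of Theorem \ref{THM2}, homotopy of extensions by $\K$ is not Borel, and the map $[A,Q\otimes\K]\to E(A,Q)$ has a fibre of cardinality at least $2^{\aleph_0}$. There is also a compact subset of $\Hom(A,Q)$ which meets exactly $\aleph_1$ homotopy classes.
\end{cor}

\begin{proof}
For the first two claims take for $\mathcal E$ a non-Borel analytic equivalence relation and equality, respectively. For the third, view $\Sigma$ as the set of binary relations on $\mathbb N$. Declare two relations equivalent if they are isomorphic or if neither is a well-order. This is an analytic equivalence relation with exactly $\aleph_1$ classes.
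\end{proof}

\begin{thebibliography}{BDF}

\bibitem[An]{An} J. Anderson, {\em A $C^*$-algebra $\mathcal A$ for which $\mathrm{Ext}(\mathcal A)$ is not a group}, Ann. of Math. {\bf 107} (1978), 455--458.

\bibitem[Be]{Be} H. Becker, {\em The number of path-components of a compact subset of $\mathbb R^n$}, Logic Colloquium '95, Lecture Notes in Logic {\bf 11}, Springer, 1998, 1--16.

\bibitem[BHV]{BHV} B. Bekka, P. de la Harpe, A. Valette, {\em Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[BDF]{BDF} L. G. Brown, R. G. Douglas, P. A. Fillmore, {\em Extensions of $C^*$-algebras and $K$-homology}, Ann. of Math. {\bf 105} (1977), 265--324.

\bibitem[CH]{CH} A. Connes, N. Higson, {\em D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 311} (1990), 101--106.

\bibitem[D]{D} M. Dadarlat, {\em Shape theory and asymptotic morphisms for $C^*$-algebras}, Duke Math. J. {\bf 73} (1994), 687--711.

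\bibitem[DL]{DL} M. Dadarlat, T. Loring, {\em $K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. {\bf 126} (1994), 367--383.

\bibitem[Ha]{Ha} U. Haagerup, {\em Injectivity and decomposition of completely bounded maps}, Lecture Notes in Math. {\bf 1132}, Springer, 1985, 170--222.

\bibitem[Hj]{Hj} G. Hjorth, {\em Classification and Orbit Equivalence Relations}, Amer. Math. Soc., 2000.

\bibitem[K]{K} G. Kasparov, {\em The operator $K$-functor and extensions of $C^*$-algebras}, Math. USSR Izv. {\bf 16} (1981), 513--572.

\bibitem[Ke]{Ke} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[Ki]{Ki} E. Kirchberg, {\em On non-semisplit extensions, tensor products and exactness of group $C^*$-algebras}, Invent. Math. {\bf 112} (1993), 449--489.

\bibitem[MT1]{MT1} V. Manuilov, K. Thomsen, {\em $E$-theory is a special case of $KK$-theory}, Proc. London Math. Soc. {\bf 88} (2004), 455--478.

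\bibitem[MT2]{MT2} V. Manuilov, K. Thomsen, {\em The Connes--Higson construction is an isomorphism}, J. Funct. Anal. {\bf 213} (2004), 154--175.

\bibitem[MT3]{MT3} V. Manuilov, K. Thomsen, {\em On the lack of inverses to $C^*$-extensions related to property T groups}, Canad. Math. Bull. {\bf 50} (2007), 268--283.

\bibitem[N]{N} V. Nekrashevych, {\em Cuntz--Pimsner algebras of group actions}, J. Operator Theory {\bf 52} (2004), 223--249.

\bibitem[O]{O} N. Ozawa, {\em The hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal}, arXiv:2609.08892.

\bibitem[W]{W} S. Wassermann, {\em $C^*$-algebras associated with groups with Kazhdan's property T}, Ann. of Math. {\bf 134} (1991), 423--431.

\bibitem[X]{X} {\em Automorphisms of the Calkin algebra preserve the Fredholm index}, preprint, arXiv:2612.19007.

\end{thebibliography}
\end{document}
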